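\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\P{\mathbb P}\def\E{\mathbb E}\def\F{\mathcal F}
\def\Cs{\mathcal C}\def\X{\mathcal X}\def\Sol{\mathcal S}
\def\D{\mathcal D}\def\Ru{\mathcal R}\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title[Unconditional convergence of stepping stone models]{Unconditional Convergence of Stepping Stone Models to Stochastic Reaction Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez Casanova and Yang showed that stepping stone models with frequency-dependent Cannings reproduction converge to a stochastic reaction--diffusion equation with noise coefficient $\sqrt{\sigma(u)u(1-u)}$. They assumed a moment bound of order $p>8$ and uniqueness in law for the limit. We remove both assumptions, for every continuous selection coefficient and every continuous $\sigma>0$.

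Convergence of the one-step mean and variance alone gives convergence of paths with values in $L^1_{\mathrm{loc}}$. We also find a necessary and sufficient condition for the convergence to be locally uniform in space. Uniqueness in law is proved for every continuous drift compatible with $[0,1]$. It persists when the noise coefficient vanishes at the endpoints like a power below $3/4$, and this exponent cannot be increased.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a stepping stone model, colonies on a lattice reproduce independently and exchange migrants with their neighbors. Gonz\'alez Casanova and Yang~\cite{GY} let each colony follow a Cannings model whose offspring variance depends on the current type frequency. They call the result a Cannings--Gillespie (CG) stepping stone model. Its expected diffusive limit is
\begin{equation}\label{eq:cg}
\partial_tu=\frac\alpha2\Delta u+b(u)u(1-u)+\theta^+(1-u)-\theta^-u+\sqrt{\sigma(u)u(1-u)}\,\dot W .
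\end{equation}

Their main theorem~\cite[Theorem~2.3]{GY} establishes this limit under two hypotheses besides the convergence of the coefficients. The first bounds a moment of order $p>8$ of the reproduction step by $h^{4+\eps}$, where $h$ is the lattice spacing. The second is uniqueness in law for~\eqref{eq:cg}, which they obtain from moment duality for special analytic coefficients.

We prove that neither hypothesis is needed when $\sigma>0$. This covers both constructions of~\cite[Section~3]{GY}, and every CG model with the usual spacing $h=1/N$. With no moment condition, the frequencies converge as $L^1_{\mathrm{loc}}$-valued processes. They converge in the finer topology of~\cite{GY} exactly when no macroscopic reproduction event is seen in a bounded space--time window. This places the threshold for the probability of such an event at $h^3$.

The proof of uniqueness has three steps. For affine drifts, we use that convex functionals increase with the noise, while a parabolic change of scale multiplies the noise by a constant. We combine this with a dilation of the interval $[0,1]$, which makes the comparison strict even at the endpoints. Next, an ordered coupling of solutions gives all Lipschitz drifts. Finally, we choose the coupling so that the difference of two solutions carries a large amount of noise. This absorbs an arbitrary continuous drift.

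\paragraph{Related work.}
Limits with Wright--Fisher noise were obtained in~\cite{MT,DF}. Uniqueness for that noise follows from the duality of Shiga~\cite{Sh88}, which Athreya and Tribe~\cite{AT} extended to a class of analytic coefficients. For constant $\sigma$, irregular drifts are treated by a change of measure in~\cite{MMR} and by duality in~\cite{BMS,KT}. Pathwise uniqueness holds for noise coefficients of H\"older exponent at least $3/4$~\cite{MP,LXY2}. Below $3/4$, signed solutions can fail to be unique in law~\cite{MMP}. Han~\cite{Han} proves uniqueness in law for nondegenerate H\"older coefficients. None of these results covers~\eqref{eq:cg} with a general $\sigma$.

The closest work on uniqueness is that of Li, Xiong and Yang~\cite{LXY}. They treat the driftless equation with noise $\sqrt{uG(x,u)}$ and integrable initial data, where $G$ is bounded, continuous, strictly positive, and locally Lipschitz in $x$. The idea of combining convex comparison with parabolic scaling appears there, as does a telescoping argument with $L^1$-Lipschitz functionals. The convex comparison itself is due to Cox, Fleischmann and Greven~\cite{CFG}; see~\cite{JKM} for SPDEs. Our dilation replaces the mesh-uniform estimates on higher derivatives in~\cite{LXY}, and it allows the noise to vanish at any power rate at both endpoints. We also allow a drift and nonintegrable initial data. Other recent uniqueness results, for power and for concave noise coefficients, are in~\cite{Pow,Conc}; see also~\cite{Red}. We claim no priority for those special coefficients.

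Section~\ref{sec:setup} states the results and Section~\ref{sec:ex} applies them. Section~\ref{sec:cg} reduces the main theorem to a general convergence theorem and a uniqueness theorem. After the preliminaries of Section~\ref{sec:pre}, the former is proved in Sections~\ref{sec:tight}--\ref{sec:lim} and the latter in Sections~\ref{sec:comp}--\ref{sec:uniq}. Auxiliary estimates are proved in the appendix.

\paragraph{Motivational example.}
Let $\rho\ge0$ be continuous on $[0,1]$, and consider a colony of size $N$ with type frequency $x$. With probability $\rho(x)/N$, one uniformly chosen individual is the parent of the whole next generation. Otherwise the colony makes a Wright--Fisher step. On its own time scale, an isolated colony jumps to $0$ or $1$ at rate $\rho(x)$, and the moment condition of~\cite{GY} fails. Nevertheless, the spatial model converges to the continuous solution of~\eqref{eq:cg} with $\sigma=1+\rho$. Each such event moves a mass of order $1/N$ only, and migration quickly smooths it out.

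\section{Setup and main result}\label{sec:setup}

Fix $\alpha\in(0,1)$. Let $\Cs=C(\R;[0,1])$, with the topology of locally uniform convergence. On $\Cs$ this is the topology of the space $C^{\mathrm{tem}}$ used in~\cite{GY}. Let $\X$ be the space of measurable functions $\R\to[0,1]$, modulo null sets, with the metric given by
\[
\|f\|:=\int_\R|f(x)|e^{-|x|}\,dx .
\]
Convergence in $\X$ is convergence in $L^p_{\mathrm{loc}}$, for any $1\le p<\infty$. Solutions of our SPDEs are probabilistically weak, jointly continuous and $[0,1]$-valued.

\subsection{The paintbox CG model}
We recall the model of~\cite{GY}. For $x\in[N^{-1}]:=\{0,1/N,\dots,1\}$, let $w_1(x),\dots,w_N(x)$ be exchangeable nonnegative weights with sum one. Put
\[
W_A^N(x):=\sum_{i\le Nx}w_i(x),\qquad c_N(x):=\E\sum_{i=1}^Nw_i(x)^2 .
\]
Given a selection function $s_N$ with values in $(-1,1)$ and mutation probabilities $\theta_N^\pm$ with sum at most one, put
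\[
\widehat P_N(x):=\theta_N^++(1-\theta_N^+-\theta_N^-)\frac{(1+s_N(x))W_A^N(x)}{1+s_N(x)W_A^N(x)} .
\]
For $x\in[0,1]$, the next frequency $\overline\Ru^N(x)$ is drawn as follows. Round $x$ to a neighboring point $U\in[N^{-1}]$ so that $\E U=x$, sample the weights at $U$, and then sample $N^{-1}\mathrm{Bin}(N,\widehat P_N(U))$. We assume that, for a positive sequence $h_N\to0$,
\begin{equation}\label{eq:cgass}
h_N^{-2}s_N\to b,\qquad h_N^{-1}c_N\to\sigma,\qquad h_N^{-2}\theta_N^\pm\to\theta^\pm .
\end{equation}
The first two limits are uniform on $[N^{-1}]$, and $b$ and $\sigma$ are continuous on $[0,1]$.

\subsection{Spatial models}
Let $L\to\infty$ along a sequence of reals. For each $L$, let $\Ru^L$ be a jointly measurable random map of $[0,1]$ into itself, with i.i.d.\ copies $\Ru^L_{i,k}$. Write $\Delta_df(i)=f(i+1)-2f(i)+f(i-1)$ and $Q=I+\frac\alpha2\Delta_d$. Starting from a deterministic $Y_0:\Z\to[0,1]$, define
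\[
Y_{k+1}(i):=\Ru^L_{i,k}\bigl(QY_k(i)\bigr),\qquad \widetilde\xi^L_t(i/L):=Y_{\lfloor tL^2\rfloor}(i),
\]
and interpolate $\widetilde\xi^L_t$ linearly in space. The spatial CG model $\widetilde\xi^N$ is the case $L=1/h_N$, $\Ru^L=\overline\Ru^N$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Assume~\eqref{eq:cgass} with $\sigma>0$ on $[0,1]$, and let $\widetilde\xi_0^N\to u_0$ in $\Cs$. Then~\eqref{eq:cg} has a solution $u$ started from $u_0$, which is unique in law, and the following hold.
\begin{enumerate}
\item[(i)] $\widetilde\xi^N\Rightarrow u$ in $\D(\R_+;\X)$, jointly with the values at any finite set of points $(t,x)$.
\item[(ii)] $\widetilde\xi^N\Rightarrow u$ in $\D(\R_+;\Cs)$ if, for every $\eps>0$,
\begin{equation}\label{eq:tail}
h_N^{-3}\max_{x\in[N^{-1}]}\P\bigl(|W_A^N(x)-x|>\eps\bigr)\longrightarrow0 .
\end{equation}
\item[(iii)] $\widetilde\xi^N$ does not converge in $\D(\R_+;\Cs)$ if, for some $\eps>0$ and some open interval $I$ meeting the range of $u_0$,
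\[
\limsup_{N\to\infty}h_N^{-3}\min_{x\in I\cap[N^{-1}]}\P\bigl(|W_A^N(x)-x|>\eps\bigr)>0 .
\]
\end{enumerate}
For general $\sigma\ge0$, statements \textup{(i)--(iii)} hold whenever~\eqref{eq:cg} is unique in law.
\end{thm}

\begin{remark}
By Markov's inequality, \eqref{eq:tail} holds if $\max_x\E|W^N_A(x)-x|^p=o(h_N^3)$ for a single $p>0$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{GY}. Some positivity of $\sigma$ is needed for uniqueness. If $\sigma\equiv0$, $\theta^\pm=0$ and $b(x)=|x-\frac12|^{1/2}$, then several spatially constant solutions start from $\frac12$.
\end{remark}

\subsection{A general convergence result}
Assume only that, uniformly on $[0,1]$,
\begin{equation}\label{eq:coef}
b_L(x):=L^2\,\E[\Ru^L(x)-x]\to B(x),\qquad a_L(x):=L\,\E[(\Ru^L(x)-x)^2]\to a(x),
\end{equation}
with $B$ and $a$ continuous. Since $\Ru^L$ takes values in $[0,1]$, this forces
\begin{equation}\label{eq:bdry}
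a\ge0,\qquad a(0)=a(1)=0,\qquad B(0)\ge0\ge B(1).
\end{equation}
The limiting equation is
\begin{equation}\label{eq:spde}
\partial_tu=\frac\alpha2\Delta u+B(u)+\sqrt{a(u)}\,\dot W .
\end{equation}
Put $\pi_L(\eps,x):=\P(|\Ru^L(x)-x|>\eps)$ and
\[
J_L(\eps,T):=\sum_{0\le k<TL^2}\ \sum_{|i|\le TL}\pi_L\bigl(\eps,QY_k(i)\bigr).
\]

\begin{thm}\label{thm:conv}
Assume~\eqref{eq:coef}, and let $\widetilde\xi^L_0\to u_0$ in $\Cs$. Then $\{\widetilde\xi^L\}$ is tight in $\D(\R_+;\X)$, and every limit point solves~\eqref{eq:spde}. If the solution $u$ started from $u_0$ is unique in law, then:
\begin{enumerate}
\item[(i)] $\widetilde\xi^L\Rightarrow u$ in $\D(\R_+;\X)$, jointly with the values at any finite set of points;
\item[(ii)] $\widetilde\xi^L$ converges in $\D(\R_+;\Cs)$ if and only if $J_L(\eps,T)\to0$ in probability for all $\eps,T>0$.
\end{enumerate}
\end{thm}

\subsection{A general uniqueness result}
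We say that $a$ satisfies condition (A) if $a>0$ on $(0,1)$ and
\[
\lim_{y\downarrow0}\sup_{x\le y}\frac{a(x)}{a(y)}=\lim_{y\downarrow0}\sup_{x\le y}\frac{a(1-x)}{a(1-y)}=1 .
\]
The limits hold if $a$ is monotone near each endpoint, or asymptotically equivalent there to a monotone function. No modulus of continuity is required.

\begin{thm}\label{thm:uniq}
Let $a$ and $B$ be continuous and satisfy~\eqref{eq:bdry}. Assume \textup{(A)} and one of the following.
\begin{enumerate}
\item[(D1)] $a(x)\ge c_0\,(x(1-x))^\nu$ for some $c_0>0$ and $\nu<3/2$.
\item[(D2)] $B=\ell+\gamma$, where $\ell$ is Lipschitz and $|\gamma|\le C_0\sqrt a$ for some $C_0>0$.
\end{enumerate}
Then, for every $u_0\in\Cs$, equation~\eqref{eq:spde} has a solution, and it is unique in law.
\end{thm}

Condition (D1) places no restriction on the drift, and its exponent cannot be increased.

\begin{prop}\label{prop:sharp}
Let $a\ge0$ be continuous, with $a(1)=0$ and $a(x)\le x^\nu$ for some $\nu>3/2$. If $\varrho>0$ is small and $B(x)=x^\varrho(1-x)$, then~\eqref{eq:spde} with $u_0=0$ is not unique in law.
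\end{prop}

\begin{remark}
We do not decide the case $\nu=3/2$, or whether the limits in \textup{(A)} can be dropped. Theorem~\ref{thm:uniq} does not treat interior zeros of $a$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{cor}
For all continuous $b$, all continuous $\sigma>0$ and all $\theta^\pm\ge0$, the varying-population and Dirichlet models of~\cite[Sections~3.1--3.2]{GY} converge in $\D(\R_+;\Cs)$ to the solution of~\eqref{eq:cg}, provided their initial conditions converge in $\Cs$.
\end{cor}
\begin{proof}
It is shown there that these models satisfy~\eqref{eq:cgass}, and that $\E|W^N_A(x)-x|^p\lesssim h_N^{p/2}$ for every $p\ge2$. Taking $p>6$ gives~\eqref{eq:tail}.
\end{proof}

\begin{example}[Degenerate variance]
Suppose that $\sigma$ vanishes at an endpoint and that $a(x)=\sigma(x)x(1-x)$ satisfies \textup{(A)}. Then \textup{(D2)} holds if $b$ is Lipschitz. It also holds for all continuous $b$ if $\sigma(x)\gtrsim x(1-x)$. In both cases all conclusions of Theorem~\ref{thm:main} remain true.
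\end{example}

\begin{example}[The threshold $h_N^3$]
Take $h_N=1/N$. With probability $\rho_N(x)$, give weight one to a uniformly chosen individual, and otherwise use uniform weights. Then $c_N=\rho_N+(1-\rho_N)/N$. If $N\rho_N\to\rho$ uniformly, with $\rho$ continuous, then Theorem~\ref{thm:main}\textup{(i)} applies with $\sigma=1+\rho$.

Now let $\rho_N$ be independent of $x$. The probability in~\eqref{eq:tail} is at most $\rho_N$, with equality for $\eps<x<1-\eps$. So if $u_0$ takes a value in $(0,1)$, convergence in $\D(\R_+;\Cs)$ holds if and only if $N^3\rho_N\to0$. The moment condition of~\cite{GY} requires $\rho_N\lesssim N^{-4-\eps}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:cg}

Write $h=h_N$ and $L=1/h$. By the Cauchy--Schwarz inequality and~\eqref{eq:cgass}, $N^{-1}\le c_N\lesssim h$. Fix $z\in[N^{-1}]$ and put $W=W_A^N(z)$. Exchangeability gives
\[
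\E W=z,\qquad \operatorname{Var}W=z(1-z)\frac{Nc_N(z)-1}{N-1}=O(h).
\]
Expanding in $s_N$, we have, uniformly in $z$,
\[
\widehat P_N(z)=W+s_N(z)W(1-W)+\theta_N^+(1-W)-\theta_N^-W+O(h^4).
\]
Let $B$ be the drift in~\eqref{eq:cg}. It follows that $\E[\overline\Ru^N(z)-z]=h^2B(z)+o(h^2)$, and that
\[
\E[(\overline\Ru^N(z)-z)^2]=\E\Bigl[\frac{W(1-W)}N+(W-z)^2\Bigr]+O(h^2)=z(1-z)c_N(z)+O(h^2).
\]
The rounding error $U-x$ has mean zero and size $O(h)$. It does not affect the first moment, and it changes the second by $O(h^{3/2})$. By uniform continuity of $B$ and $\sigma$, \eqref{eq:coef} holds with $a(x)=\sigma(x)x(1-x)$.

If $\sigma>0$ on $[0,1]$, then $a$ satisfies (A), and (D1) with $\nu=1$. Theorems~\ref{thm:uniq} and~\ref{thm:conv} now give well-posedness and (i).

Since $|\widehat P_N-W_A^N|\lesssim h^2$ and $N\gtrsim1/h$, Hoeffding's inequality shows that for every $\eps>0$,
\begin{equation}\label{eq:hoef}
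\sup_x\P\Bigl(\bigl|(\overline\Ru^N(x)-x)-(W_A^N(U)-U)\bigr|>\eps\Bigr)=o(h^3).
\end{equation}
Under~\eqref{eq:tail} we therefore have $\sup_x\pi_L(2\eps,x)=o(L^{-3})$. Thus $J_L(2\eps,T)\to0$, and (ii) follows.

For (iii), suppose that convergence holds in $\D(\R_+;\Cs)$. The limit is $u$, by (i). Choose $x_0$ and a compact interval $I'\subset I$ that contains $u_0(x_0)$ in its interior. Since $u$ is continuous, there is $\delta>0$ such that, for large $N$ and with probability at least $1/2$,
\[
QY_k(i)\in I'\qquad\text{for all }k\le\delta L^2\text{ and }|i/L-x_0|\le\delta .
\]
By~\eqref{eq:hoef}, $\inf_{x\in I'\cap[0,1]}\pi_L(\eps/2,x)\gtrsim L^{-3}$ along a subsequence. Hence $J_L(\eps/2,T)$ does not tend to zero in probability for large $T$. This contradicts Theorem~\ref{thm:conv}(ii). \qed

\section{Preliminaries}\label{sec:pre}

\subsection{Stochastic partial differential equations}
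Let $G_t$ and $P_t$ be the kernel and the semigroup of $\frac\alpha2\Delta$. Since $e^{-|x|}=\min(e^x,e^{-x})$, we have
\begin{equation}\label{eq:weight}
\|P_tf\|\le e^{t}\|f\| .
\end{equation}
Let $C^{\mathrm{tem}}$ be the space of continuous $f$ with $\sup_xe^{-\lambda|x|}|f(x)|<\infty$ for all $\lambda>0$, with the topology of these norms.

Let $u$ be adapted, with paths in $C(\R_+;C^{\mathrm{tem}})$ and with $u_0$ bounded and deterministic. Let $\beta$ and $q\ge0$ be bounded predictable fields. We say that $u$ has \emph{drift} $\beta$ and \emph{intensity} $q$ if, for all $\varphi\in C_c^\infty(\R)$,
\[
M_t(\varphi):=\langle u_t-u_0,\varphi\rangle-\int_0^t\Bigl(\frac\alpha2\langle u_s,\varphi''\rangle+\langle\beta_s,\varphi\rangle\Bigr)ds
\]
is a martingale with quadratic variation $\int_0^t\langle q_s,\varphi^2\rangle\,ds$.

We use the following standard facts~\cite{Wa,Iw,Sh94}. The family $M$ extends to an orthogonal martingale measure. On an extension of the probability space, $M=\sqrt q\,W$ for a white noise $W$. Finally, $u$ has the mild form
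\begin{equation}\label{eq:mild}
u_t=P_tu_0+I_t+Z_t,\qquad I_t:=\int_0^tP_{t-s}\beta_s\,ds,\quad Z_t(x):=\int_0^t\!\!\int G_{t-s}(x-y)M(ds,dy).
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:sup}
For $p\ge20$, $t\le T$ and $x\in\R$, with constants depending only on $p$, $T$ and $\alpha$,
\begin{align*}
\E\sup_{s\le t,\,|y-x|\le1}|I_s(y)|^p&\lesssim\int_0^t\sup_y\E|\beta_s(y)|^p\,ds,\\
\E\sup_{s\le t,\,|y-x|\le1}|Z_s(y)|^p&\lesssim\int_0^t\sup_y\E\, q_s(y)^{p/2}\,ds .
\end{align*}
A family of fields with a common initial value and uniformly bounded drifts and intensities is tight in $C(\R_+;C^{\mathrm{tem}})$.
\end{lemma}

\begin{lemma}\label{lem:pos}
Let $w$ have drift $\beta$ and intensity $q$, with $w_0\ge0$. If $q=0$ and $\beta\ge0$ on $\{w<0\}$, then $w\ge0$ almost surely.
\end{lemma}

\subsection{Discrete heat kernel}
Let $p_n$ be the kernel of $Q^n$. For $n\ge1$, $h\ge0$ and $y\in\Z$,
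\begin{equation}\label{eq:k1}
\|p_n\|_{\ell^\infty}\lesssim n^{-1/2},\qquad \|p_{n+h}(\cdot+y)-p_n\|_{\ell^1}\lesssim(|y|+\sqrt h)\,n^{-1/2};
\end{equation}
see \cite[Propositions~2.4.2 and~2.4.4]{LL} and \cite[Section~5.2]{GY}. The symbol $\hat p(\theta)=1-\alpha(1-\cos\theta)$ satisfies $1-\hat p^2\gtrsim\theta^2$ on $[-\pi,\pi]$. Plancherel's identity therefore gives
\begin{equation}\label{eq:k2}
\sum_{n\ge0}\|p_{n+h}(\cdot+y)-p_n\|_{\ell^2}^2\lesssim\int_{-\pi}^\pi\frac{1\wedge(|y\theta|+h\theta^2)^2}{\theta^2}\,d\theta\lesssim|y|+\sqrt h .
\end{equation}

\section{Discrete evolution equations and tightness}\label{sec:tight}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:conv} and take $L$ large. Let $\F_k$ be generated by the operators used in the first $k$ generations, and write
\[
D_k:=Y_k-QY_{k-1}=L^{-2}b_L(QY_{k-1})+\eta_k .
\]
Given $\F_{k-1}$, the variables $\eta_k(i)$, $i\in\Z$, are independent and centered, and
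\begin{equation}\label{eq:eta}
|\eta_k(i)|\le1,\qquad \E[\eta_k(i)^2\mid\F_{k-1}]=\bigl(L^{-1}a_L-L^{-4}b_L^2\bigr)(QY_{k-1}(i))\lesssim L^{-1}.
\end{equation}
A finite linear combination of the $\eta_k(i)$, ordered by generation and then by site, is thus a sum of martingale differences.

We separate the last $m:=\lfloor L^{1/4}\rfloor$ generations from the earlier ones. Put
\begin{equation}\label{eq:split}
\zeta_k:=Q^{k\wedge m}Y_{(k-m)^+}=Q^kY_0+\sum_{j=1}^{k-m}Q^{k-j}D_j,\qquad Y_k-\zeta_k=\sum_{j=(k-m)^++1}^kQ^{k-j}D_j .
\end{equation}
Let $\widetilde\zeta^L$ equal $\zeta_k(i)$ at $(k/L^2,i/L)$, and interpolate it linearly in each variable.

\begin{prop}\label{prop:tight}
The family $\{\widetilde\zeta^L\}$ is tight in $C(\R_+;\Cs)$.
\end{prop}
\begin{proof}
By the central limit theorem, the term $Q^kY_0$ converges locally uniformly to $P_tu_0(x)$. For the other terms, take distinct points $(k,i)$ and $(k+h,i+y)$ in a fixed rescaled box, and put $d=(|y|+\sqrt h)/L\ge1/L$. The increment between these points is $\sum_{j,l}c_{j,l}D_j(l)$, where
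\[
c_{j,l}=\bar p_{k+h-j}(i+y-l)-\bar p_{k-j}(i-l),\qquad \bar p_n:=p_n\one_{\{n\ge m\}} .
\]
In addition to the terms with $k-j\ge m$, at most $h$ values of $j$ contribute. Hence~\eqref{eq:k1} and~\eqref{eq:k2} give
\[
L^{-2}\sum|c_{j,l}|\lesssim d,\qquad L^{-1}\sum c_{j,l}^2\lesssim d,\qquad\max|c_{j,l}|\lesssim L^{-1/8}.
\]
The first bound controls the drift. For the noise, Rosenthal's inequality \cite[Theorem~2.12]{HH} and~\eqref{eq:eta} give
\[
\E\Bigl|\sum c_{j,l}\eta_j(l)\Bigr|^{34}\lesssim\Bigl(L^{-1}\sum c_{j,l}^2\Bigr)^{17}+L^{-1}\sum|c_{j,l}|^{34}\lesssim d^{17}+L^{-4}d\lesssim d^5 .
\]
After interpolation, the $34$th moment of the increments is bounded by a multiple of $(|t-t'|+|x-x'|)^{5/2}$. Kolmogorov's criterion applies.
\end{proof}

Write $\|f\|_L:=L^{-1}\sum_i|f(i)|e^{-|i|/L}$.

\begin{prop}\label{prop:rem}
For each $T$, $\max_{k\le TL^2}\|Y_k-\zeta_k\|_L\to0$ in probability. Moreover, $\sup_{k,i}\E|Y_k(i)-\zeta_k(i)|^2\to0$.
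\end{prop}
\begin{proof}
Given $\F_{k-1}$, $\|\eta_k\|_L$ has mean $O(L^{-1/2})$. It is a sum of independent terms whose squared ranges add up to $O(1/L)$. By Hoeffding's inequality,
\[
\P(\|\eta_k\|_L>2L^{-1/3})\le e^{-cL^{1/3}} .
\]
Also $\|Q^nf\|_L\le2\|f\|_L$ for $n\le m$. A union bound and~\eqref{eq:split} show that the maximum is $O(mL^{-1/3})$ with probability tending to one. Finally, \eqref{eq:k1} and~\eqref{eq:eta} give $\E|Y_k(i)-\zeta_k(i)|^2\lesssim\sqrt m/L$.
\end{proof}

By the two propositions, $\sup_{t\le T}\|\widetilde\xi^L_t-\widetilde\zeta^L_t\|\to0$ in probability, and $\widetilde\xi^L-\widetilde\zeta^L\to0$ in probability at each point. So $\{\widetilde\xi^L\}$ is tight in $\D(\R_+;\X)$, with the same limit points as $\{\widetilde\zeta^L\}$.

\section{Characterizing limit points}\label{sec:lim}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, up to and including \textup{(i)}]
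Suppose that $\widetilde\zeta^L\Rightarrow u$ along a subsequence. For $\varphi\in C_c^\infty(\R)$, write $\varphi_L(i)=\varphi(i/L)$ and $\langle f,g\rangle_L=L^{-1}\sum_if(i)g(i)$. The martingale $M_k^L=\sum_{j\le k}\langle\eta_j,\varphi_L\rangle_L$ equals
\[
\langle Y_k-Y_0,\varphi_L\rangle_L-L^{-2}\sum_{j<k}\Bigl(\frac\alpha2\langle Y_j,L^2\Delta_d\varphi_L\rangle_L+\langle b_L(QY_j),\varphi_L\rangle_L\Bigr).
\]
By~\eqref{eq:eta}, its predictable quadratic variation is
\[
L^{-2}\sum_{j<k}\bigl\langle(a_L-L^{-3}b_L^2)(QY_j),\varphi_L^2\bigr\rangle_L .
\]
Both expressions are bounded, uniformly in $L$ and $k\le TL^2$.

By Proposition~\ref{prop:rem} and~\eqref{eq:coef}, we may replace $Y_j$ and $QY_j$ by $\zeta_j$, and $(b_L,a_L)$ by $(B,a)$, with an error tending to zero in probability. So at $k=\lfloor tL^2\rfloor$ the two expressions converge, jointly with $\widetilde\xi^L$, to the process $M_t(\varphi)$ for the drift $B(u)$ and to $\int_0^t\langle a(u_s),\varphi^2\rangle ds$. By boundedness, the martingale identities pass to the limit. Thus $u$ has drift $B(u)$ and intensity $a(u)$, which means that it solves~\eqref{eq:spde}. Under uniqueness in law, (i) follows.
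\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}\textup{(ii)}]
Let $H_L(\eps,T)$ be the number of pairs $(k,i)$ with $0\le k<TL^2$, $|i|\le TL$ and $|D_{k+1}(i)|>\eps$. In lexicographic order, $J_L$ is the compensator of $H_L$. Stop just before the compensator exceeds $\delta$, or at the first counted pair. These two choices give
\[
\P(H_L\ge1)\le\delta+\P(J_L>\delta),\qquad \P(J_L>\delta)\le(1+\delta^{-1})\P(H_L\ge1).
\]
Hence $J_L\to0$ in probability if and only if $\P(H_L\ge1)\to0$.

If $\widetilde\xi^L$ converges in $\D(\R_+;\Cs)$, its limit is the continuous field $u$. Since
\[
|D_{k+1}(i)|\le\max_{|e|\le1}|Y_{k+1}(i)-Y_k(i+e)|,
\]
we get $\P(H_L\ge1)\to0$.

For the converse, fix $\eps$ and $T$. Let $\eta^\eps_k$ be $D_k\one_{\{|D_k|\le\eps\}}$ minus its conditional mean given $\F_{k-1}$. That mean is at most $C/(\eps L)$ in absolute value, by~\eqref{eq:coef}. On the event $\{H_L(\eps,T+1)=0\}$, \eqref{eq:split} gives, for $k\le TL^2$ and $|i|\le TL$,
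\[
|Y_k(i)-\zeta_k(i)|\le|S_{k,i}|+\frac{Cm}{\eps L},\qquad S_{k,i}:=\sum_{j=(k-m)^++1}^kQ^{k-j}\eta_j^\eps(i).
\]
The martingale differences making up $S_{k,i}$ are bounded by $2\eps$. Their conditional variances add up to at most $C\sqrt m/L\le CL^{-7/8}$.

A centered variable $X$ with $|X|\le2\eps$ satisfies $\E e^{\lambda X}\le\exp\{(2\eps)^{-2}e^{2\lambda\eps}\E X^2\}$ for $\lambda>0$. Choose $\lambda$ with $e^{2\lambda\eps}=L^{1/2}$. Then $\E e^{\pm\lambda S_{k,i}}\le2$ for large $L$, and so
\[
\P(|S_{k,i}|>16\eps)\le4L^{-4}.
\]
There are $O(L^3)$ pairs $(k,i)$, and $\eps$ is arbitrary. Hence $\widetilde\xi^L-\widetilde\zeta^L\to0$ locally uniformly, in probability. Proposition~\ref{prop:tight} completes the proof.
\end{proof}

\section{Comparison principles}\label{sec:comp}

From now on $a\ge0$ is continuous and $a(0)=a(1)=0$. Call a bounded continuous function $B(x,v)$ on $\R\times[0,1]$ \emph{admissible} if $B(x,0)\ge0\ge B(x,1)$. For $f\in\Cs$, let $\Sol(B,f)$ be the class of $[0,1]$-valued fields $u$ with $u_0=f$, drift $B(x,u_t(x))$ and intensity $a(u_t(x))$.

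\subsection{Ordered couplings}
A \emph{coupling function} is a continuous symmetric function $\Gamma$ on $[0,1]^2$ that vanishes on the diagonal and satisfies
\begin{equation}\label{eq:Gamma}
\Gamma_0(v,v'):=\bigl(\sqrt{a(v)}-\sqrt{a(v')}\bigr)^2\le\Gamma(v,v')\le\bigl(\sqrt{a(v)}+\sqrt{a(v')}\bigr)^2 .
\end{equation}

\begin{prop}\label{prop:couple}
Let $B_1\le B_2$ be admissible, let $f_1\le f_2$, and let $\Gamma$ be a coupling function. Prescribe the law of a member of $\Sol(B_1,f_1)$, or of a member of $\Sol(B_2,f_2)$. Then some filtered space carries $u^j\in\Sol(B_j,f_j)$, $j=1,2$, such that the prescribed law is respected, $u^1\le u^2$, and $u^2-u^1$ has intensity $\Gamma(u^1,u^2)$. Moreover, $\Sol(B,f)$ is nonempty for every admissible $B$ and every $f\in\Cs$.
\end{prop}
\begin{proof}
By the symmetry $v\mapsto1-v$, we may suppose that $u=u^1$ is given. Let $W$ be its driving noise, and let $W'$ be an independent white noise. Put
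\[
k(v,v')=\tfrac12\bigl(a(v)+a(v')-\Gamma(v,v')\bigr),
\]
so that $k^2\le a(v)a(v')$ by~\eqref{eq:Gamma}. Let $g_1=k/\sqrt{a(v)}$, with $0/0=0$, and let $g_2=(a(v')-g_1^2)^{1/2}$.

Define $z^n$ by~\eqref{eq:mild}, with initial value $f_2$, drift $B_2(x,\hat z^n)$ and martingale measure $g_1(u,\hat z^n)W+g_2(u,\hat z^n)W'$, where
\[
\hat z^n_t:=\bigl(z^n_{(t-1/n)^+}\vee u_t\bigr)\wedge1 .
\]
Because of the delay, this is an explicit recursion. By Lemma~\ref{lem:sup}, $(u,z^n)$ has a limit point $(u,z)$. The drifts, the intensities $a(u)$ and $a(\hat z^n)$, and the covariation density $k(u,\hat z^n)$ are bounded continuous functions of $(x,u,\hat z^n)$. Hence $(u,z)$ solves the same joint martingale problem, with $\hat z=(z\vee u)\wedge1$.

The field $z-u$ has drift $B_2(x,\hat z)-B_1(x,u)$ and intensity $\Gamma(u,\hat z)$. On $\{z<u\}$ we have $\hat z=u$, so Lemma~\ref{lem:pos} gives $z\ge u$. On $\{z>1\}$, the field $1-z$ has drift $-B_2(x,1)\ge0$ and intensity $a(1)=0$, so $z\le1$. Thus $\hat z=z$, and we take $u^2=z$.

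For the last assertion, start from the zero field, which belongs to $\Sol(B\wedge0,0)$.
\end{proof}

\subsection{Convex comparison}
Let $\Psi$ be the class of smooth convex functions $\psi:\R\to\R$ with $|\psi'|\le1$ and with bounded higher derivatives. The following lemma is a form of the convexity principle of~\cite{CFG}. Its proof is in the appendix.

\begin{lemma}\label{lem:convex}
Let $\Lambda$ be a finite set and $A$ a $\Lambda\times\Lambda$ matrix with nonnegative off-diagonal entries. Let $\vartheta\in\R^\Lambda$, $\phi\in\R_+^\Lambda$, $g\in C_c^\infty(\R)$ and $\psi\in\Psi$. Let $X$ be the diffusion with generator
\[
\mathcal L=\sum_i\Bigl(\tfrac12g(y_i)^2\partial_i^2+(Ay+\vartheta)_i\,\partial_i\Bigr).
\]
Then $V(t,y):=\E_y\psi(\phi\cdot X_t)$ is a classical solution of $\partial_tV=\mathcal LV$, and
\[
\partial_i\partial_jV\ge0,\qquad|\partial_iV(t,y)|\le(e^{tA^{\mathsf T}}\phi)_i .
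\]
\end{lemma}

To use this lemma, we discretize the \emph{linear} equation satisfied by a given field, keeping its drift and its martingale measure. For $n\in\N$, put $I_i=[i/n,(i+1)/n)$, $[f]_i=n\int_{I_i}f$ and $A_n=\frac\alpha2n^2\Delta_d$. If $u$ has drift $\beta$ and martingale measure $M$, let $U=U^n$ be given by Duhamel's formula for
\begin{equation}\label{eq:lattice}
dU_t(i)=\bigl(A_nU_t(i)+[\beta_t]_i\bigr)dt+nM(dt,I_i),\qquad U_0(i)=[u_0]_i,\qquad i\in\Z .
\end{equation}

\begin{lemma}\label{lem:lattice}
As $n\to\infty$, $U^n_t(\lfloor nx\rfloor)\to u_t(x)$ locally uniformly in $(t,x)$, in probability.
\end{lemma}

This lemma is also proved in the appendix.

\begin{prop}\label{prop:convex}
Let $g\in C_c^\infty(\R)$, $\rho>0$, $K\ge0$ and $\Theta\in C_b(\R)$. Let $u^1,u^2$ be uniformly bounded fields with intensities $q^1,q^2$ and drifts $\Theta-Ku^1$ and $\Theta-Ku^2+r$. Assume that $|r_t(x)|\le\bar r(x)$ for a bounded deterministic $\bar r$, and that
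\begin{equation}\label{eq:margin}
q^1_t(x)\le g(y)^2\ \text{ if }|y-u^1_t(x)|\le\rho,\qquad q^2_t(x)\ge g(y)^2\ \text{ if }|y-u^2_t(x)|\le\rho .
\end{equation}
Then, for $T>0$, $\psi\in\Psi$ and $0\le\phi\in C_c(\R)$,
\[
\E\psi(\langle u_T^1,\phi\rangle)\le\E\psi(\langle u_T^2,\phi\rangle)+C\bigl(\|u_0^1-u_0^2\|+\|\bar r\|\bigr),
\]
where $C$ depends only on $T$ and $\phi$.
\end{prop}
\begin{proof}
Take an integer $R\ge4$ with $\operatorname{supp}\phi\subset[-R/2,R/2]$. Let $\Lambda=\{i:|i|<Rn\}$, and let $A$ be the restriction of $A_n$ to $\Lambda$. Apply Lemma~\ref{lem:convex} with the matrix $A-K$, the noise coefficient $\sqrt n\,g$, $\vartheta_i=[\Theta]_i$ and $\phi_i=\int_{I_i}\phi$. Put $z_t=e^{tA}\phi$. Since $A_ne^{\pm i/n}\le e^{\pm i/n}$, we have for $t\le T$
\begin{equation}\label{eq:grad}
|\partial_iV(t,\cdot)|\le z_t(i)\le Cn^{-1}e^{-|i|/n},
\end{equation}
with $C=C(T,\phi)$. In the Duhamel formula for $\phi\cdot X_t$, the stochastic integral has variance at most $n\|g\|_\infty^2\int_0^T\sum_iz_s(i)^2ds$, which is bounded in $n$. Therefore, uniformly in $n$ and $t\le T$,
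\begin{equation}\label{eq:Vbound}
|V(t,y)|\lesssim1+\max_i|y_i| .
\end{equation}

Let $u$ be either of the two fields, with $r=0$ for $u^1$. Let $U$ be given by~\eqref{eq:lattice}, and put
\[
\delta_t=\sup_{|x|\le R+1}|U_t(\lfloor nx\rfloor)-u_t(x)| .
\]
By Lemma~\ref{lem:lattice}, there are $\rho_n\to0$ with $\P(\sup_{t\le T}\delta_t\ge\rho_n)\to0$. Let $\tau=T\wedge\inf\{t:\delta_t\ge\rho_n\}$. Take $n$ so large that $\delta_0<\rho_n\le\rho$. By~\eqref{eq:Vbound} and bounded convergence,
\begin{equation}\label{eq:end}
\E V(T-\tau,U_\tau)\longrightarrow\E\psi(\langle u_T,\phi\rangle).
\end{equation}
Here and below, $U$ is restricted to $\Lambda$ inside $V$.

The martingales $nM(\cdot,I_i)$ are orthogonal, with quadratic variation densities $n[q_t]_i$. By It\^o's formula, $V(T-t,U_t)$ is a martingale plus the time integral of
\begin{equation}\label{eq:ito}
\frac n2\sum_{i\in\Lambda}\bigl([q_t]_i-g(U_t(i))^2\bigr)\partial_i^2V+\sum_{i\in\Lambda}e_t(i)\,\partial_iV,
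\end{equation}
where
\[
e_t(i)=K\bigl(U_t(i)-[u_t]_i\bigr)+[r_t]_i+\frac\alpha2n^2\sum_\pm U_t(\pm Rn)\one_{\{i=\pm(Rn-1)\}} .
\]
For $t<\tau$, the first sum in~\eqref{eq:ito} is nonpositive for $u^1$ and nonnegative for $u^2$. This follows from~\eqref{eq:margin} and $\partial_i^2V\ge0$.

By~\eqref{eq:grad}, the first two terms of $e_t$ contribute at most $C(K\rho_n+\|\bar r\|)$ up to time $\tau$. In the third term, $U_t(\pm Rn)$ is bounded before $\tau$, and
\[
\frac\alpha2n^2\int_0^T\sum_\pm z_t(\pm(Rn-1))\,dt=\sum_{i\in\Lambda}\bigl(z_0(i)-z_T(i)\bigr).
\]
The right side equals $\sum_j\phi_j\,\P_j(\text{the walk generated by $A_n$ leaves $\Lambda$ by time }T)$. By Doob's inequality it is $O(R^{-2})$, uniformly in $n$.

Finally, \eqref{eq:grad} gives $|V(T,U^1_0)-V(T,U^2_0)|\le C\|u^1_0-u^2_0\|$. Combining these bounds,
\[
\E V(T-\tau^1,U^1_{\tau^1})\le\E V(T-\tau^2,U^2_{\tau^2})+C\bigl(\|u_0^1-u_0^2\|+\|\bar r\|\bigr)+O(R^{-2})+o(1).
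\]
Let $n\to\infty$, using~\eqref{eq:end}, and then let $R\to\infty$.
\end{proof}

\section{Uniqueness in law}\label{sec:uniq}

We assume (A) in Sections~\ref{ss:aff}--\ref{ss:cont}. Say that an admissible drift $B$ is \emph{determining} if, for all $f\in\Cs$ and $t\ge0$, the law of $u_t$ is the same for all $u\in\Sol(B,f)$.

\subsection{Affine drifts}\label{ss:aff}

\begin{prop}\label{prop:affine}
If $K\ge0$ and $\Theta\in C(\R;[0,K])$, then $B(x,v)=\Theta(x)-Kv$ is determining.
\end{prop}
\begin{proof}
Let $u,u'\in\Sol(B,f)$ and $\lambda\in(1,2)$. For $0<c<\lambda-1$, put
\[
\tilde u_t(x):=(1+2c)\,u'_{\lambda^2t}(\lambda x)-c,\qquad \tilde a(v):=\lambda(1+2c)^2\,a\Bigl(\frac{v+c}{1+2c}\Bigr).
\]
By a change of variables, $\tilde u$ takes values in $[-c,1+c]$ and has intensity $\tilde a(\tilde u)$. Its drift is $\Theta-K\tilde u+r$, where
\[
|r_t(x)|\le\bar r(x):=|\Theta(\lambda x)-\Theta(x)|+CK(\lambda-1).
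\]

We claim that $a<\tilde a$ on all of $[0,1]$ when $c$ is small. By (A), there is $\eta\in(0,1/4)$ such that $a(v)<\lambda a(y)$ whenever $0\le v<y\le2\eta$. If $c<\eta$ and $v\le\eta$, then $y=(v+c)/(1+2c)$ satisfies $v<y\le2\eta$. This proves the claim on $[0,\eta]$. After decreasing $\eta$, the same argument applies on $[1-\eta,1]$. On $[\eta,1-\eta]$, the claim follows from the uniform continuity and positivity of $a$.

Fix such a $c$. Since $\tilde a>0$ on $(-c,1+c)$, there is $g\in C_c^\infty((-c,1+c))$ with
\[
a<g^2\ \text{ on }[0,1],\qquad g^2<\tilde a\ \text{ on }\operatorname{supp}g .
\]
Both sets are compact, so~\eqref{eq:margin} holds for $(u^1,u^2)=(u,\tilde u)$ and some $\rho>0$. Proposition~\ref{prop:convex} gives
\[
\E\psi(\langle u_T,\phi\rangle)\le\E\psi(\langle\tilde u_T,\phi\rangle)+C\bigl(\|f-\tilde u_0\|+\|\bar r\|\bigr),
\]
and $C$ does not depend on $\lambda$, $c$ or $g$. Let $\lambda\downarrow1$. By continuity and dominated convergence,
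\[
\E\psi(\langle u_T,\phi\rangle)\le\E\psi(\langle u'_T,\phi\rangle).
\]
Exchanging $u$ and $u'$ gives equality. Now choose $\psi\in\Psi$ equal to $\frac12e^{-y}$ on $\R_+$. Then $u_T$ and $u'_T$ have the same Laplace functional, and hence the same law.
\end{proof}

\subsection{Lipschitz drifts}
Below, $\operatorname{Lip}F$ denotes the Lipschitz constant of $F:\Cs\to\R$ with respect to $\|\cdot\|$.

\begin{lemma}\label{lem:L1}
Let $B_1,B_2$ be admissible and $K$-Lipschitz in $v$, let $f_1,f_2\in\Cs$, and let $u^1\in\Sol(B_1,f_1)$. There are $z\in\Sol(B_1\vee B_2,f_1\vee f_2)$ and $u^2\in\Sol(B_2,f_2)$ such that, whenever $\operatorname{Lip}F\le1$,
\[
|\E F(u^1_t)-\E F(u^2_t)|\le e^{(K+1)t}\Bigl(\|f_1-f_2\|+\int_0^t\E\|(B_1-B_2)(\cdot,z_s)\|\,ds\Bigr).
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:couple} with $\Gamma_0$ twice: first to construct $z\ge u^1$, and then, from the law of $z$, to construct $u^2\le z$. The drift of $w=z-u^1\ge0$ is at most $Kw+(B_2-B_1)^+(\cdot,z)$. Take expectations in~\eqref{eq:mild}, and use~\eqref{eq:weight} and Gronwall's lemma. This gives
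\[
\E\|w_t\|\le e^{(K+1)t}\Bigl(\|(f_2-f_1)^+\|+\int_0^t\E\|(B_2-B_1)^+(\cdot,z_s)\|\,ds\Bigr).
\]
The same bound holds for $z-u^2$, with the indices exchanged. Add the two bounds.
\end{proof}

\begin{prop}\label{prop:lip}
Every Lipschitz function $\ell:[0,1]\to\R$ with $\ell(0)\ge0\ge\ell(1)$ is determining.
\end{prop}
\begin{proof}
Let $K$ be a Lipschitz constant of $\ell$, and put $\Theta(v)=\ell(v)+Kv$. This function is nondecreasing and $2K$-Lipschitz, and it takes values in $[0,K]$. For $f\in\Cs$, freeze it by setting $B_f(x,v)=\Theta(f(x))-Kv$. By Propositions~\ref{prop:couple} and~\ref{prop:affine}, the formula
\[
S_\delta F(f):=\E F(u^f_\delta),\qquad u^f\in\Sol(B_f,f),
\]
defines $S_\delta F$ unambiguously. Let $\delta\le1$. Lemma~\ref{lem:L1} for the pair $B_f,B_{f'}$ gives
\begin{equation}\label{eq:lipS}
\operatorname{Lip}(S_\delta F)\le e^{(3K+1)\delta}\operatorname{Lip}F .
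\end{equation}

Next apply the lemma to the pair $\ell,B_f$, with $f_1=f_2=f$. We have $|(\ell-B_f)(x,z)|\le2K|z-f(x)|$. By~\eqref{eq:mild}, $\E\|z_s-f\|\le\|P_sf-f\|+Cs^{1/4}$. So every $u\in\Sol(\ell,f)$ satisfies
\begin{equation}\label{eq:step}
|\E F(u_\delta)-S_\delta F(f)|\lesssim\delta\bigl(\delta^{1/4}+\chi_\delta(f)\bigr)\operatorname{Lip}F,\qquad\chi_\delta(f):=\sup_{s\le\delta}\|P_sf-f\| .
\end{equation}

Now let $\delta=T/n$. Under a regular conditional law given the past at time $k\delta$, the shifted field almost surely belongs to $\Sol(\ell,u_{k\delta})$. Apply~\eqref{eq:step} under this law to $S_\delta^{n-k-1}F$, and sum over $k<n$ using~\eqref{eq:lipS}. We obtain
\[
|\E F(u_T)-S_\delta^nF(f)|\lesssim\Bigl(\delta^{1/4}+\E\sup_{t\le T}\chi_\delta(u_t)\Bigr)\operatorname{Lip}F .
\]
The right side tends to zero, because $u$ is bounded and jointly continuous. Since $S_\delta^nF(f)$ does not depend on $u$, the law of $u_T$ is determined.
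\end{proof}

\subsection{Continuous drifts}\label{ss:cont}

\begin{prop}\label{prop:stab}
Under the hypotheses of Theorem~\ref{thm:uniq}, there is a coupling function $\Gamma$ with the following property. Let $\eps\in(0,1)$, let $B_1\le B_2$ be admissible with $\|B_j-B\|_\infty\le\eps$, and let $f_1=f_2$. In the coupling of Proposition~\ref{prop:couple}, the difference $w=u^2-u^1$ satisfies
\[
\sup_x\E w_t(x)\le\omega_t(\eps),
\]
where $\omega_t$ depends only on $t,\alpha,a,B$, and $\omega_t(\eps)\to0$ as $\eps\to0$.
\end{prop}

\begin{proof}[Proof under \textup{(D1)}]
We may assume that $1<\nu<3/2$. If $v\le v'$ and $r=v'-v$, then
\[
v(1-v)+v'(1-v')-r(1-r)=2v(1-v')\ge0 .
\]
Hence $\frac{c_0}2(r(1-r))^\nu\le a(v)+a(v')$, and
\[
\Gamma(v,v'):=\Gamma_0(v,v')\vee\frac{c_0}2\bigl(|v-v'|(1-|v-v'|)\bigr)^\nu
\]
is a coupling function. The drift $\beta$ and the intensity $q$ of $w$ satisfy
\begin{equation}\label{eq:wq}
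|\beta|\le2\eps+C\one_{\{w>0\}},\qquad q\le C\one_{\{w>0\}},\qquad q\ge c_1w^\nu\ \text{ on }\{w\le\tfrac12\},
\end{equation}
for some $c_1>0$. We bound $\Pi(s):=\sup_y\P(w_s(y)>0)$.

Fix $t\le T$ and $x\in\R$. Let $\tau$ be the first time at which $\max_{|y-x|\le1}w_s(y)\ge\frac12$. Since $w_0=0$, Lemma~\ref{lem:sup} and~\eqref{eq:wq} give
\begin{equation}\label{eq:tau}
\P(\tau\le t)\lesssim\eps+\int_0^t\Pi(s)\,ds .
\end{equation}

For $\delta>0$ and $s\le t$, put
\[
d_s(y)=t-s+\delta^2+(y-x)^2,\qquad\varphi_s=d_s^{-\nu},\qquad X_s=\langle w_s,\varphi_s\rangle .
\]
Differentiation shows that $\partial_s\varphi+\frac\alpha2\varphi''\le8d^{-\nu-1}$. The function $\varphi$ and these derivatives are bounded and integrable, so $\varphi$ may be used as a test function. By It\^o's formula, the drift of $1-e^{-X_s}$ is at most
\[
e^{-X_s}\int\Bigl(\beta_sd_s^{-\nu}+8w_sd_s^{-\nu-1}-\tfrac12q_sd_s^{-2\nu}\Bigr)dy .
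\]
We claim that, for $s<\tau$,
\[
8wd^{-\nu-1}-\tfrac12qd^{-2\nu}\le Cd^{-\nu}\one_{\{w>0\}} .
\]
For $|y-x|>1$ this holds because $d\ge1\ge w$. For $|y-x|\le1$, the left side is at most
\[
wd^{-\nu-1}\Bigl(8-\frac{c_1}2(w/d)^{\nu-1}\Bigr).
\]
This is nonpositive unless $w\le Cd$, and in that case the claim is immediate.

Now $\int d_s^{-\nu}dy\lesssim(t-s)^{1/2-\nu}$, which is integrable in $s$ because $\nu<3/2$. Since $X_0=0$, we obtain, uniformly in $\delta$,
\[
\E\bigl[1-e^{-X_{t\wedge\tau}}\bigr]\lesssim\eps+\int_0^t(t-s)^{1/2-\nu}\Pi(s)\,ds .
\]
On $\{w_t(x)>0\}$, the continuity of $w_t$ implies that $X_t\to\infty$ as $\delta\to0$. By Fatou's lemma and~\eqref{eq:tau},
\[
\Pi(t)\lesssim\eps+\int_0^t(t-s)^{1/2-\nu}\Pi(s)\,ds,\qquad t\le T .
\]
Gronwall's lemma for an integrable kernel gives $\Pi(t)\lesssim\eps$. Finally, $\E w_t(x)\le\Pi(t)$.
\end{proof}

\begin{proof}[Proof under \textup{(D2)}]
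Take $\Gamma(v,v')=\Gamma_0(v,v')\vee C_0^{-2}(\gamma(v)-\gamma(v'))^2$. It is a coupling function, because $|\gamma|\le C_0\sqrt a$. Let $K$ be a Lipschitz constant of $\ell$, and put $\mu=\gamma(u^2)-\gamma(u^1)$. The drift of $w$ is at most $2\eps+Kw+\mu$, and its intensity $q$ satisfies $\mu^2\le C_0^2q$.

Fix $t>0$, $x\in\R$ and $R>0$, and let $M$ be the martingale measure of $w$. Let $d\mathbb Q/d\P$ be the stochastic exponential of
\[
-\int_0^t\int_{|y-x|\le R}\frac{\mu}{q}\,M(ds,dy),\qquad 0/0:=0 .
\]
This martingale has quadratic variation at most $2C_0^2Rt$. Hence $\mathbb Q$ is a probability measure, and $\E_{\mathbb Q}(d\P/d\mathbb Q)^2\le e^{2C_0^2Rt}$.

By Girsanov's theorem, the drift of $w$ under $\mathbb Q$ is at most $2\eps+Kw+C\one_{\{|y-x|>R\}}$. The mild form then gives
\[
\E_{\mathbb Q}w_t(x)\le\int_0^te^{Ks}P_s\bigl(2\eps+C\one_{\{|\cdot-x|>R\}}\bigr)(x)\,ds\lesssim\eps+e^{-R^2/(2\alpha t)} .
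\]
By the Cauchy--Schwarz inequality and $0\le w\le1$,
\[
\E w_t(x)\lesssim e^{C_0^2Rt}\bigl(\eps+e^{-R^2/(2\alpha t)}\bigr)^{1/2}.
\]
With $R=\sqrt{\log(1/\eps)}$, the right side tends to zero as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Existence is part of Proposition~\ref{prop:couple}. Let $B^\eps$ be a piecewise linear interpolation of $B$ with the same endpoint values and with $\|B^\eps-B\|_\infty\le\eps$. Let $u\in\Sol(B,f)$. Using the coupling function of Proposition~\ref{prop:stab}, construct $z\in\Sol(B\vee B^\eps,f)$ above $u$, and then $u^\eps\in\Sol(B^\eps,f)$ below $z$. If $\operatorname{Lip}F\le1$, then
\[
|\E F(u_t)-\E F(u^\eps_t)|\le4\omega_t(\eps).
\]
By Proposition~\ref{prop:lip}, the law of $u_t^\eps$ does not depend on $u$. Letting $\eps\to0$ shows that $B$ is determining.

By conditioning on the initial value, the one-time marginals of the martingale problem are unique for every initial law. Uniqueness of one-time marginals for all initial laws implies uniqueness of the finite-dimensional distributions \cite[Theorem~4.4.2]{EK}.
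\end{proof}

\subsection{Sharpness of the exponent}
A first-contact argument of the following kind is also used in~\cite{Red}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume that $\nu<2$. Fix $\kappa\in(1,\frac14+\frac\nu2)$, and let $\varrho>0$ satisfy $1+\varrho\kappa<\kappa$. The zero field is a solution. To construct another, take
\[
u\in\Sol(B_\eps,0),\qquad B_\eps(v)=(v\vee\eps)^\varrho(1-v),\qquad\eps\in(0,1).
\]
The constants below do not depend on $\eps$.

Let $m(t)=\sup_{s\le t,\,x}\|u_s(x)\|_{L^p(\Omega)}$, where $p\ge20$. By~\eqref{eq:mild} and the Burkholder--Davis--Gundy inequality, $m(t)\le t+Ct^{1/4}m(t)^{\nu/2}$. Since $\nu>3/2$, this gives $m(t)\lesssim t$ for $t\le1$.

The field $t^{-1/4}Z_{ts}(\sqrt t\,y)$ is a stochastic convolution with intensity $a(u_{ts}(\sqrt t\,y))$. Apply Lemma~\ref{lem:sup} to it, covering $[-1,1]$ by $O(t^{-1/2})$ intervals of length $\sqrt t$. We find
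\[
\E\sup_{s\le t,\,|y|\le1}|Z_s(y)|^p\lesssim t^{p(1/4+\nu/2)-1/2}.
\]
Take $p$ large, and sum Markov's inequality over dyadic $t$. For small $t_0$, with probability at least $1/2$, we then have $|Z_t(y)|\le t^\kappa$ for all $t\le t_0$ and $|y|\le1$.

On this event, $u_t\le t+t^\kappa\le\frac12$ on $[-1,1]$. Since $B_\eps\ge0$, the minimum $\underline u(t)=\min_{|y|\le1}u_t(y)$ satisfies
\[
\underline u(t)\ge c\int_0^t(\underline u(s)\vee\eps)^\varrho\,ds-t^\kappa,\qquad t\le t_0 .
\]
Because $\kappa>1$, we have $\underline u(t)>t^\kappa$ for small $t>0$. At a first time $t\in(0,t_0]$ of equality, we would have $2t^\kappa\ge c't^{1+\varrho\kappa}$. This is impossible if $t_0$ is small. Hence $\P(u_{t_0}(0)\ge t_0^\kappa)\ge\frac12$.

By Lemma~\ref{lem:sup}, these fields have a limit point as $\eps\to0$. It belongs to $\Sol(B,0)$ and satisfies the same lower bound, so it is not the zero field.
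\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Let $p'=p/(p-1)$. H\"older's inequality gives
\[
|I_s(y)|^p\le\Bigl(\int_0^T\!\!\int G_r(y-z)^{p'}e^{p'|z-x|/p}\,dz\,dr\Bigr)^{p-1}\int_0^t\!\!\int|\beta_r(z)|^pe^{-|z-x|}\,dz\,dr .
\]
The first factor is bounded for $|y-x|\le1$, which proves the first estimate.

For the second, we may set $M=0$ after time $t$. Put $G_r=0$ for $r\le0$. For $s,s'\le T$, define
\[
k(r)=\int\bigl(G_{s-r}(y-z)-G_{s'-r}(y'-z)\bigr)^2dz,\qquad d=|y-y'|+|s-s'|^{1/2}.
\]
On $[0,T]$, the usual heat kernel bounds give $\|k\|_{L^1}\lesssim d$ and $\|k\|_{L^{3/2}}\lesssim1$. By interpolation, $\|k\|_{L^{6/5}}\lesssim d^{1/2}$. Since $p/(p-2)\le6/5$, the Burkholder--Davis--Gundy, Minkowski and H\"older inequalities give
\[
\E|Z_s(y)-Z_{s'}(y')|^p\lesssim d^{p/4}\int_0^t\sup_z\E\,q_r(z)^{p/2}\,dr .
\]
As $p/8>2$ and $Z_0=0$, Kolmogorov's theorem yields the second estimate.

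These increment bounds are uniform in space, and bounded drifts give uniformly H\"older terms $I$. Tightness follows; see \cite[Lemma~6.3]{Sh94}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Let $w^n$ be the spatial convolution of $w$ with a smooth probability density supported in $[-1/n,1/n]$. A continuous martingale is constant on any interval on which its quadratic variation is constant. Hence, almost surely,
\begin{equation}\label{eq:super}
w^n_t(x)-w^n_s(x)\ge\frac\alpha2\int_s^t\partial_x^2w^n_r(x)\,dr
\end{equation}
whenever $w<0$ on $[s,t]\times[x-1/n,x+1/n]$. This holds first for rational $s,t,x$, and then for all $s,t,x$ by continuity.

Fix such a path, and suppose that $w$ is negative somewhere in $[0,T]\times\R$. Then so is $w+h$, where $h=\kappa e^t\cosh x$ and $\kappa>0$ is small. For large $n$, the function $w^n+h$ attains its minimum over $[0,T]\times\R$ at a point $(t_n,x_n)$. These points lie in a fixed compact set, and the minima are negative and bounded away from zero.

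By uniform continuity on compact sets, $w<0$ near $\{t_n\}\times[x_n-1/n,x_n+1/n]$ for large $n$. In particular $t_n>0$. By~\eqref{eq:super}, the lower left time derivative of $w^n+h$ at $(t_n,x_n)$ is at least
\[
\frac\alpha2\partial_x^2(w^n+h)+\Bigl(1-\frac\alpha2\Bigr)h>0 .
\]
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
The coefficients and the terminal function are smooth, and their derivatives of positive order are bounded. By differentiability of the stochastic flow~\cite{Ku}, $V$ is smooth and solves the backward equation. Its spatial derivatives of positive order are bounded on bounded time intervals.

Put $V_i=\partial_iV$, $V_{ij}=\partial_i\partial_jV$ and $k=gg'$. Differentiating the backward equation gives
\begin{align*}
\partial_tV_i&=\bigl(\mathcal L+k(y_i)\partial_i\bigr)V_i+\sum_lA_{li}V_l,\\
\partial_tV_{ij}&=\bigl(\mathcal L+k(y_i)\partial_i+k(y_j)\partial_j\bigr)V_{ij}+\one_{\{i=j\}}k'(y_i)V_{ii}+\sum_l(A_{li}V_{lj}+A_{lj}V_{il}).
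\end{align*}
In both systems the zeroth-order coefficients are bounded, and those that link different components are nonnegative.

A bounded solution of such a system with nonnegative initial data stays nonnegative. Indeed, add $\eps e^{Ct}(1+|y|^2)$ to each component, with $C$ large. The result is a strict supersolution, which is positive at $t=0$ and for large $|y|$. At a first zero of a component, the time derivative would be nonpositive and the right side nonnegative, which is impossible. Now let $\eps\to0$.

Apply this to $V_{ij}$, whose initial value is $\psi''\phi_i\phi_j\ge0$. Then apply it to $(e^{tA^{\mathsf T}}\phi)_i\pm V_i$, which solves the first system.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
The field $U_t(\lfloor nx\rfloor)$ is given by~\eqref{eq:mild}, with $G_t(x-y)$ replaced by
\[
G^n_t(x,y):=n\,e^{tA_n}(\lfloor nx\rfloor,\lfloor ny\rfloor).
\]
The symbol $\alpha n^2(1-\cos(\xi/n))$ converges to $\alpha\xi^2/2$, and it is comparable to $\xi^2$ on $|\xi|\le\pi n$. By Fourier inversion, $G_t^n\lesssim t^{-1/2}$, and $G^n_t(x,y)-G_t(x-y)\to0$ uniformly for each $t>0$. Scheff\'e's lemma, translation invariance and dominated convergence now give
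\[
\int_0^T\sup_x\int|G^n_t(x,y)-G_t(x-y)|^j\,dy\,dt\longrightarrow0,\qquad j=1,2 .
\]
So the drift terms converge uniformly, and the stochastic terms converge in $L^2(\Omega)$ at each point. The initial terms converge locally uniformly, because $u_0$ is bounded and continuous.

As in~\eqref{eq:k2}, Plancherel's identity gives, for $x,x'\in\Z/n$,
\[
\int_0^\infty\!\!\int\bigl(G^n_{t-s}(x,y)-G^n_{t'-s}(x',y)\bigr)^2dy\,ds\lesssim|x-x'|+|t-t'|^{1/2},
\]
where the kernels vanish at negative times. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the spatial linear interpolations of the stochastic terms are tight in the locally uniform topology. Their pointwise convergence is therefore locally uniform, in probability.
\end{proof}

\begin{thebibliography}{CFG96}

\bibitem[AT00]{AT} S.~Athreya and R.~Tribe, \emph{Uniqueness for a class of one-dimensional stochastic PDEs using moment duality}, Ann. Probab. \textbf{28} (2000), 1711--1734.

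\bibitem[BMS25]{BMS} C.~Barnes, L.~Mytnik, and Z.~Sun, \emph{Wright--Fisher stochastic heat equations with irregular drifts}, Probab. Theory Related Fields (2025).

\bibitem[CFG96]{CFG} J.~T. Cox, K.~Fleischmann, and A.~Greven, \emph{Comparison of interacting diffusions and an application to their ergodic theory}, Probab. Theory Related Fields \textbf{105} (1996), 513--528.

\bibitem[DF16]{DF} R.~Durrett and W.-T.~L. Fan, \emph{Genealogies in expanding populations}, Ann. Appl. Probab. \textbf{26} (2016), 3456--3490.

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem[GY26]{GY} A.~Gonz\'alez Casanova and J.~Yang, \emph{From individual-based models to general stochastic reaction diffusion equations}, arXiv:2610.02669.

\bibitem[HH80]{HH} P.~Hall and C.~C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

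\bibitem[Han26]{Han} Y.~Han, \emph{Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime}, arXiv:2611.07310.

\bibitem[Iwa87]{Iw} K.~Iwata, \emph{An infinite dimensional stochastic differential equation with state space $C(\R)$}, Probab. Theory Related Fields \textbf{74} (1987), 141--159.

\bibitem[JKM17]{JKM} M.~Joseph, D.~Khoshnevisan, and C.~Mueller, \emph{Strong invariance and noise-comparison principles for some parabolic stochastic PDEs}, Ann. Probab. \textbf{45} (2017), 377--403.

\bibitem[KT26]{KT} J.~Koskela and O.~Tough, \emph{Well-posedness for Wright--Fisher SPDEs with measurable drift}, arXiv:2609.23518.

\bibitem[Kun90]{Ku} H.~Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem[LL10]{LL} G.~F. Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.

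\bibitem[LXY26a]{LXY2} P.-S. Li, J.~Xiong, and X.~Yang, \emph{Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient}, arXiv:2611.26544.

\bibitem[LXY26b]{LXY} P.-S. Li, J.~Xiong, and X.~Yang, \emph{Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise}, arXiv:2612.06210.

\bibitem[MMP14]{MMP} C.~Mueller, L.~Mytnik, and E.~Perkins, \emph{Nonuniqueness for a parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients}, Ann. Probab. \textbf{42} (2014), 2032--2112.

\bibitem[MMR21]{MMR} C.~Mueller, L.~Mytnik, and L.~Ryzhik, \emph{The speed of a random front for stochastic reaction--diffusion equations with strong noise}, Comm. Math. Phys. \textbf{384} (2021), 699--732.

\bibitem[MP11]{MP} L.~Mytnik and E.~Perkins, \emph{Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case}, Probab. Theory Related Fields \textbf{149} (2011), 1--96.

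\bibitem[MT95]{MT} C.~Mueller and R.~Tribe, \emph{Stochastic p.d.e.'s arising from the long range contact and long range voter processes}, Probab. Theory Related Fields \textbf{102} (1995), 519--545.

\bibitem[Pre26a]{Conc} \emph{Weak well-posedness for stochastic heat equations with degenerate concave diffusion coefficients}, preprint, arXiv:2612.20333.

\bibitem[Pre26b]{Red} \emph{A reduction principle for uniqueness in stochastic heat equations}, preprint, arXiv:2612.22797.

\bibitem[Pre26c]{Pow} \emph{Pathwise uniqueness and nonuniqueness for the nonnegative stochastic heat equation}, preprint, arXiv:2612.24333.

\bibitem[Shi88]{Sh88} T.~Shiga, \emph{Stepping stone models in population genetics and population dynamics}, Stochastic processes in physics and engineering, Reidel, 1988, pp.~345--355.

\bibitem[Shi94]{Sh94} T.~Shiga, \emph{Two contrasting properties of solutions for one-dimensional stochastic partial differential equations}, Canad. J. Math. \textbf{46} (1994), 415--437.

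\bibitem[Wal86]{Wa} J.~B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986, pp.~265--439.

\end{thebibliography}
\end{document}
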